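\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}

\title[Complex submanifolds with constant scalar curvature]{\textbf{Complex submanifolds of cohomogeneity one with constant scalar curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
It is conjectured that a compact complex submanifold of a complex projective space is homogeneous if its induced metric has constant scalar curvature, or more generally is extremal. We prove this for all submanifolds of cohomogeneity one, in every dimension and codimension. Consequently, a non-homogeneous compact complex manifold with a holomorphic cohomogeneity one action of a compact group has no projectively induced extremal metric and no regular quantization. The proof continues the scalar curvature analytically beyond a focal orbit and shows that it has a pole at a complex focal point of the orbits.
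\end{abstract}
\maketitle

\section{Introduction}
A K\"ahler metric on a connected complex manifold $M^n$ is called \emph{projectively induced} if there is a holomorphic immersion $\iota:M\to\PP(V)$, with $V$ a finite-dimensional Hermitian space, such that the K\"ahler form is
\begin{equation}\label{induced}
\omega=\iota^*\big(i\partial\bar\partial\log|v|^2\big).
\end{equation}
By the Gauss equation, the scalar curvature $s$ is then constant exactly when the second fundamental form has constant length. More generally, a K\"ahler metric is called \emph{extremal} if $J\nabla s$ is a Killing field (cf. \cite{Ca82}). The homogeneous K\"ahler submanifolds of $\PP(V)$ are flag manifolds, classified in \cite{Ta78}, and they all have constant scalar curvature.

Whether there are other compact examples is an old problem. Kobayashi \cite{Ko67} showed that there are none among hypersurfaces. Loi, Salis and Zuddas \cite{LSZ21} conjectured that every projectively induced extremal metric is locally that of a flag manifold, and they proved this for radial metrics, those with a potential depending only on $|z_1|^2+\dots+|z_n|^2$. We settle the compact case of the conjecture in cohomogeneity one, for an arbitrary group.

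\begin{thm}\label{main}
Let $M$ be a compact K\"ahler manifold whose metric is projectively induced and extremal. If a compact Lie group acts on $M$ isometrically with an orbit of real codimension one, then the isometry group of $M$ is transitive. Thus $M$ is a flag manifold with a homogeneous metric.
\end{thm}

The invariance of the metric need not be assumed:

\begin{thm}\label{noinv}
Let $M$ be a compact complex manifold on which a compact Lie group acts holomorphically with an orbit of real codimension one. Then every projectively induced extremal metric on $M$ is homogeneous. In particular, there is none unless $M$ is a flag manifold.
\end{thm}

K\"ahler manifolds of this kind (cf. \cite{HS82}) are the classical source of non-homogeneous canonical metrics. They carry Calabi's extremal metrics \cite{Ca82} and the Einstein metrics of Koiso and Sakane \cite{KS86}; see \cite{De20} for the existence theory in the constant scalar curvature case. By Theorem \ref{main}, no multiple of any such non-homogeneous metric is projectively induced. No restriction is placed on the K\"ahler class, and the singular orbits need not both be complex.

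Most earlier work concerns Einstein metrics (see \cite{LZ18} for a survey). The Einstein constant of a compact example is positive \cite{Hu00}. Homogeneity is known for hypersurfaces (\cite{Sm67}, \cite{Ch67}), for complete intersections \cite{Ha75}, in codimension two \cite{Ts86}, and, by recent work, for compact surfaces \cite{LC26} and threefolds \cite{PKE26}. Without a symmetry assumption the conjecture remains open, even for Einstein metrics, and we do not settle it here.

In our situation the principal orbits are tubes around a focal orbit, and their volume density is a polynomial $D$ in a suitable parameter $\tau$. We continue the metric to $M\times\overline M$, following Calabi \cite{Ca53}, so that the zeros of $D$ outside the range of $\tau$ become complex focal points. In Section \ref{expansion} we expand $s$ at the farthest of them and find that the absence of a pole forces an inequality on roots. In Section \ref{proof} we show that this inequality never holds. If there is no such zero, then $M$ has too many holomorphic vector fields.

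\section{The scalar curvature of the tubes}\label{expansion}
In this section $M$ is compact, $\omega$ is extremal and given by (\ref{induced}) with $\iota$ full, and the identity component of the \emph{full} isometry group has cohomogeneity exactly one. We shall see in Section \ref{proof} that these assumptions are contradictory.

This group acts holomorphically. By Calabi's rigidity theorem \cite{Ca53}, a finite cover $K$ of it acts unitarily on $V$ so that $\iota$ is equivariant. Let $G$ be the complexification of $K$, let $T\subset K$ be a maximal torus, and put $\fa=i\mathfrak t$. We fix an invariant inner product on $i\fk$ and a Weyl chamber, regard roots and weights as elements of $\fa$, and write $\beta^\vee=2\beta/|\beta|^2$.

Consider an equivariant holomorphic line bundle with a $K$-invariant metric, and a local holomorphic frame $e$. The form $i\partial\bar\partial\log|e|^2$ has the equivariant moment map $m:M\to i\fk$ given by
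\begin{equation}\label{moment}
\langle m(x),H\rangle=\frac12\frac{d}{dt}\Big|_{t=0}\log|\exp(tH)e(x)|^2 .
\end{equation}
For $\iota^*\mathcal O(-1)$ the form is $\omega$, and we denote the moment map by $\mu$. For the canonical bundle it is the Ricci form, and we denote the moment map by $\nu$. At a fixed point $x$ of $T$, $\nu(x)$ is the sum of the weights of the holomorphic cotangent space. We normalize $s$ and $\triangle\psi$ to be the $\omega$-traces of the Ricci form and of $i\partial\bar\partial\psi$.

At a principal point the kernel of $d\mu$ is a line tangent to the orbit. Hence $\mu$ maps every principal orbit onto an adjoint orbit of dimension $2n-2$, and it induces an immersion of the space of principal orbits into one open face of the chamber. By the convexity theorem (\cite{GS82}, \cite{Ki84}), $M/K$ is therefore mapped homeomorphically onto a segment
\[
\mu(\tau)=\mu_\perp+\tau\sigma,\qquad \tau_0\le\tau\le\tau_1,\qquad \mu_\perp\perp\sigma,
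\]
whose end points correspond to the non-principal orbits. The length and the sign of $\sigma$ will be chosen later. We regard $\tau$ as an invariant function on $M$ and put
\[
\Phi=\{\text{roots }\beta:\ \langle\mu(\tau),\beta\rangle>0\text{ for }\tau_0<\tau<\tau_1\},
\]
\[
D(\tau)=\prod_{\beta\in\Phi}\langle\mu(\tau),\beta\rangle,\qquad
\delta=\sum_{\beta\in\Phi}\beta,\qquad r=\frac{\langle\delta,\sigma\rangle}{|\sigma|^2}.
\]
Then $n=1+|\Phi|$ and $\delta$ is dominant. Let $Y$ be the preimage under $\mu$ of the open segment. It is a cylinder whose circles $\tau=const$ are $T$-orbits. Along $Y$ we have $d\langle\mu,H\rangle=\langle\sigma,H\rangle d\tau$ for $H\in\fa$. So $\sigma^\perp$ corresponds to a subtorus $T_0$ fixing $Y$ pointwise, and we can define $\Theta(\tau)$, a constant multiple of $|\nabla\tau|^2$, by
\[
\frac12\frac{d}{dt}\Big|_{t=0}\tau(\exp(tH)x)=\Theta\,\langle\sigma,H\rangle\qquad(x\in Y,\ H\in\fa).
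\]

The first lemma is a version of the equations used in \cite{Ca82} and \cite{KS86}.

\begin{lem}\label{trace}
Along $Y$ the $\fa$-component of $\nu$ is $\nu_\perp+\phi(\tau)\sigma$, where $\nu_\perp\perp\sigma$ is constant, and
\begin{eqnarray}
s&=&\phi'+\phi\,\frac{D'}{D}+\sum_{\beta\in\Phi}\frac{\langle\nu_\perp,\beta\rangle}{\langle\mu(\tau),\beta\rangle},\label{scal}\\
\triangle|\mu|^2&=&2|\sigma|^2\,\frac{(D\Theta\tau)'}{D}.\label{lap}
\end{eqnarray}
Moreover $s$ is affine in $\tau$, and $\phi D$ is a polynomial.
\end{lem}
\begin{proof}
Take any form with moment map (\ref{moment}). Since $T_0$ fixes $Y$, the $\fa$-component of $m$ along $Y$ is $m_\perp+f(\tau)\sigma$ with $m_\perp$ constant. For $x\in Y$, the space $T_xM$ is the $\omega$-orthogonal sum of $T_xY$ and the real root planes $\fk_\beta\cdot x$, $\beta\in\Phi$. The ratio of the form to $\omega$ is $f'$ on $T_xY$, and by equivariance it is $\langle m,\beta\rangle/\langle\mu,\beta\rangle$ on $\fk_\beta\cdot x$. The trace is the sum of these ratios. The canonical bundle gives (\ref{scal}), and the trivial bundle with $|e|^2=\exp|\mu|^2$ gives (\ref{lap}).

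Finally, $J\nabla s$ is a $K$-invariant Killing field, so $s=\langle\mu,H\rangle+const$ with $H$ central. Hence $s$ is affine in $\tau$, and $(\phi D)'$ is a polynomial by (\ref{scal}).
\end{proof}

Next we consider an end of the segment. Put
\[
\Phi_-=\{\beta\in\Phi:\langle\sigma,\beta\rangle<0\},\qquad
\Phi_0=\{\beta\in\Phi:\langle\mu(\tau_1),\beta\rangle=0\}\subset\Phi_-.
\]

\begin{lem}\label{end}
Let $x_1\in\overline Y$ be a fixed point of $T$ with $\tau(x_1)=\tau_1$. Suppose that the normal space $\mathcal N$ of $Z=Kx_1$ at $x_1$ contains a complex line of weight $-\sigma$. Then $Z$ is a complex submanifold, $K_{x_1}$ is the centralizer of $\mu(\tau_1)$ and is transitive on $\PP(\mathcal N)$, and
\begin{equation}\label{boundary}
\nu_\perp=\delta-r\sigma,\qquad \phi(\tau_1)=r+1+|\Phi_0|.
\end{equation}
\end{lem}
\begin{proof}
The isotropy group commutes with $J$ and is transitive on the unit sphere of $\mathcal N$. So $\mathcal N$ is complex, and then so is $Z$. Thus $\mu$ maps $Z$ symplectomorphically onto an adjoint orbit, and the weights of $T^*_{x_1}Z$ are the roots in $\Phi\setminus\Phi_0$. In particular $\dim_\CC\mathcal N=1+|\Phi_0|$. Each $\beta\in\Phi_0$ is a root of $K_{x_1}$ with $\langle\sigma,\beta\rangle<0$, so $\sigma+\beta$ is a weight of $\mathcal N^*$. Together with $\sigma$, these are all its weights. Hence $\nu(x_1)=\delta+(1+|\Phi_0|)\sigma$.
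\end{proof}

We shall need one computation on $\PP^1\times\PP^1$ with the diagonal action of $SU(2)$. For $\xi,\eta\in\CC^2\setminus0$ let $n_\xi,n_\eta\in S^2$ be the corresponding unit vectors, and put
\[
t=\frac{|\xi\wedge\eta|^2}{|\xi|^2|\eta|^2}=\frac{1-n_\xi\cdot n_\eta}{2}.
\]
An invariant metric on $\mathcal O(-a_1,-a_2)$ has the form $|\xi|^{2a_1}|\eta|^{2a_2}p(t)$. If coroots are taken to be unit vectors, its moment map is, by (\ref{moment}),
\begin{equation}\label{product}
\frac A2(n_\xi+n_\eta)+\frac b2(n_\xi-n_\eta),\qquad A=a_1+a_2-2t\frac{p'}{p},\quad b=a_1-a_2.
\end{equation}

\begin{lem}\label{dichotomy}
Either $Y$ is a complex curve, or $\sigma$ is parallel to a root $\gamma\in\Phi$ and $Y$ lies in a component $F\cong\PP^1\times\PP^1$ of the fixed set of $T_0$. In the second case the group $SU(2)$ of $\gamma$ acts diagonally on $F$, and $\iota^*\mathcal O(1)|_F$ has bidegree $(a_1,a_2)$ with $a_1>a_2$.
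\end{lem}
\begin{proof}
Let $F$ be the component of the fixed set of $T_0$ containing $Y$. It is complex, and $T_xF$ is the sum of $T_xY$ and the planes $\fk_\beta\cdot x$ with $\beta$ parallel to $\sigma$. If there is no such root, $Y$ is open in $F$. Otherwise there is exactly one, say $\gamma$, and $F$ is a surface on which the corresponding $SU(2)$ acts with cohomogeneity one. On $F$, the map $\mu$ is the sum of $\mu_\perp$ and the moment map of $SU(2)$.

The stabilizer of $x\in Y$ in $SL_2(\CC)$ has dimension one. If its identity component is unipotent, then some point of $SU(2)x$ is fixed by the root subgroup of $\gamma$. Along the $T^\CC$-orbit of that point, $\mu$ lies in $\fa$ and $\langle\mu,\gamma\rangle\ge0$. So $Y$ is complex.

If the identity component is a torus, then $F$ is $\PP^1\times\PP^1$ or its quotient $\PP^2$ by the exchange of factors (cf. \cite{Ma79}). Pull back to $\PP^1\times\PP^1$ if necessary. When $a_1=a_2$, which includes the case of $\PP^2$, formula (\ref{product}) shows that $Y$ lies in the image of the curve $\{(z,-z)\}$. So it is again complex.
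\end{proof}

We now continue the metric analytically. Let $X\subset M\times\overline M$ be the set of pairs whose images in $\PP(V)$ are not orthogonal. Replacing $|v|^2$ by the Hermitian product $(v,v')$ extends $\mu$ and the metric coefficients $g_{j\bar k}$ holomorphically from the diagonal to $X$. Two facts will be used.
\begin{itemize}
\item[(a)] $\triangle|\mu|^2$ extends holomorphically to the part of $X$ where $\det g\ne0$.
\item[(b)] Let $F$ be a connected totally geodesic complex submanifold with metric $g_F$. Then $\det g/\det g_F$ is holomorphic on $X\cap(F\times\overline F)$.
\end{itemize}
The first is clear. For the second, the orthogonal complement of $TF$ is a parallel, hence holomorphic, subbundle of $TM|_F$. The block form of $g$ on the diagonal therefore persists on $F\times\overline F$.

\begin{prop}\label{normalform}
One can normalize $\sigma$ so that it is a weight of $T$, $|\tau_0|\le\tau_1$, and the hypothesis of Lemma \ref{end} holds. Every non-principal $K$-orbit is complex or lies in the open $G$-orbit. Moreover
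\begin{equation}\label{phi}
\phi=\phi_0-\Theta\,\frac{q'}{q},
\end{equation}
where $q(\tau)$ is a polynomial which has no zero in $[\tau_0,\tau_1]$ and vanishes at every zero of $D$ in $(\tau_1,\infty)$, and one of the following holds.
\begin{itemize}
\item[(I)] $\displaystyle\Theta=\frac{(\tau_1-\tau)(\tau-\tau_0)}{\tau_1-\tau_0}$, the function $\phi_0$ is affine, and $\phi(\tau_0)\le r$.
\item[(II)] $\displaystyle\Theta=\frac{\tau_1(\tau_1^2-\tau^2)(\tau^2-\tau_0^2)}{2\tau^2(\tau_1^2-\tau_0^2)}$, the function $\tau\phi_0$ is affine in $\tau^2$, and $r\geq0$. The zeros of $D$ and of $q$, with multiplicities, are symmetric about $0$. Either $\tau_0=0$ and $\phi_0$ is a multiple of $\tau$; or $\tau_0>0$, $\sigma$ is a root and $\phi(\tau_0)\le r$.
\end{itemize}
\end{prop}
\begin{proof}
The principal points lie in one open $G$-orbit, since a real hyperplane spans $T_xM$ over $\CC$. We follow the two cases of Lemma \ref{dichotomy}.

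\emph{Case 1: $Y$ is a complex curve.} Then $Y$ is open in an orbit $F\cong\CC^*$ of $T^\CC$. The gradient lines of $\tau$ in $Y$ are geodesics of $M$, and the second fundamental form of $F$ is complex bilinear. So $F$ is totally geodesic.

Let $\sigma$ be the weight by which $T^\CC$ acts on the coordinate $z$ of $F$, and put $u=|z|^2$. Decomposing into weight vectors, we write $\iota(z)=[v(z)]$ with $|v(z)|^2=p(u)$ a polynomial and $p(0)\neq0$. By analyticity $\mu=\mu_\perp+\tau\sigma$ on all of $F$, where now
\[
\tau=\tau(u)=\tau_-+u\,\frac{p'(u)}{p(u)}
\]
runs through an interval $(\tau_-,\tau_+)$. We have $g_F=\tau'(u)$ and $\Theta=u\tau'(u)$. In a semi-invariant frame of the canonical bundle, $\det g$ is a rational function $Q(u)$, and
\begin{equation}\label{phiQ}
\phi=const-u\,\frac{Q'(u)}{Q(u)}.
\end{equation}
The continuation to $F\times\overline F$ is obtained by putting $u=z\bar z'$.

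The map $u\mapsto\tau$ is unramified on $\CC^*$. Indeed, its poles are simple. If $p(u_0)\neq0$ and $\tau'(u_0)=0$, then $Q(u_0)=0$ by (b), so (\ref{phiQ}) has a simple pole at $u_0$. This is impossible at a ramification point, because $\phi$ is a rational function of $\tau$ by Lemma \ref{trace}.

By the Riemann--Hurwitz formula, $\tau$ is a M\"obius function of some power $u^j$. So $p$ is a constant times a power of $1+\lambda u^j$, and $v(z)$ depends only on $z^j$. As $\iota$ is injective near the limit point $z=0$, we get $j=1$. Thus $F$ closes up smoothly at its two poles, and
\[
\Theta=\frac{(\tau_+-\tau)(\tau-\tau_-)}{\tau_+-\tau_-}.
\]
Write $Q$ as a product of powers of $u$ and of $1+\lambda u$ and a polynomial $q(\tau)$ with $q(\tau_\pm)\neq0$. Then (\ref{phiQ}) becomes (\ref{phi}) with $\phi_0$ affine. The meridians of $F$ are orthogonal to all $K$-orbits, so the tangent line at each pole is normal to the orbit through it.

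Suppose that $[\tau_0,\tau_1]=[\tau_-,\tau_+]$, and choose the sign of $\sigma$ so that $|\tau_0|\le\tau_1$. Lemma \ref{end} applies at $\tau_1$. With $-\sigma$ in place of $\sigma$ it also applies at $\tau_0$, and gives $\phi(\tau_0)\le r-1$. This is (I).

Otherwise an end point of $[\tau_0,\tau_1]$ lies in $(\tau_-,\tau_+)$, and its orbit lies in the open $G$-orbit. The invariant function $|\mu|^2=|\mu_\perp|^2+\tau^2|\sigma|^2$ is critical on a non-principal orbit, so this end point is $0$. We may thus assume $[\tau_0,\tau_1]=[0,\tau_+]$. Then $|\mu|^2$ separates the orbits, so points of $F$ with opposite values of $\tau$ lie on the same orbit. It follows that $|\nabla|\mu|^2|^2$, $\triangle|\mu|^2$ and $\langle\mu,\nu\rangle$ are even in $\tau$. Hence $\Theta$ is even, while $D'/D$ and $\phi$ are odd. Comparing residues in (\ref{phi}), we see that $q$ is even and $\phi_0$ is a multiple of $\tau$.

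Finally, $\mu_\perp-\tau\sigma$ is Weyl conjugate to the dominant vector $\mu_\perp+\tau\sigma$. So $\sigma$ is a non-negative combination of positive roots, and $r\ge0$. This is (II) with $\tau_0=0$.

\emph{Case 2: $F\cong\PP^1\times\PP^1$ and $b=a_1-a_2>0$.} Take $\sigma=\gamma$, so that $r\ge0$ and $\tau_0\geq0$. As $\gamma$ is orthogonal to the center, $s$ is constant. The reflection in $\gamma$ preserves the line $\mu_\perp+\mathbb R\gamma$, and hence the set $\pm\Phi$. It changes the sign of $\prod_{\beta\in\Phi}\beta$, since this product vanishes to first order on $\gamma^\perp$. Therefore $D$ is odd, and by (\ref{scal}) so is $(\phi D)'$. It follows that $\tau\phi$ is a rational function of $\tau^2$.

On $F$ we have $|v|^2=|\xi|^{2a_1}|\eta|^{2a_2}p(t)$, where $p$ is a polynomial of degree at most $a_2$ which is positive on $[0,1]$. Likewise $\det g=|\xi|^{-2k_1}|\eta|^{-2k_2}Q(t)$ with $Q$ rational. By (\ref{product}),
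\begin{eqnarray*}
C:=4\tau^2&=&(1-t)A^2+tb^2,\\
E:=4\tau\phi&=&(1-t)A\Big(k_1+k_2+2t\frac{Q'}{Q}\Big)+tb(k_1-k_2),
\end{eqnarray*}
and $E$ is a rational function of $C$. In particular $E$ has no simple pole at a ramification point of $t\mapsto C$. The volume of $F$ projects to a multiple of $\tau\,d\tau$, and the product of the round measures projects to a multiple of $dt$. Hence
\begin{equation}\label{detF}
\det g_F=const\cdot|\xi|^{-4}|\eta|^{-4}\,C'(t).
\end{equation}

Each zero of $p$ is a double pole of $C$. We claim that $C$ has no other ramification. Suppose that $p(t_0)\ne0$ and $C'(t_0)=0$. Then $t_0\neq0,1$ by (\ref{detF}), and $A(t_0)\ne0$, since otherwise $C'(t_0)=b^2$. By (b) we have $Q(t_0)=0$. So $E$ has a simple pole at $t_0$, a contradiction.

If $\deg p<a_2$, then $C$ has a simple pole at $t=\infty$. If $\deg p=a_2$, then $A(\infty)=b$, $C(\infty)$ is finite, and the general point of the divisor $(\eta,\eta')=0$ lies in $X$. Should $C$ ramify at $\infty$, then (\ref{detF}) vanishes on this divisor. By (b), $\det g$ vanishes there to the order $j=-k_2-\deg Q>0$. Then $E=2bj\,t+O(1)$ again has a simple pole. This proves the claim.

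If $p$ has $d$ distinct zeros, the Riemann--Hurwitz formula gives $d=2\deg C-2\ge4d-2$. So $p$ is constant, and
\[
\tau^2=\tau_1^2-(\tau_1^2-\tau_0^2)\,t,\qquad \tau_1=\frac{a_1+a_2}{2},\qquad \tau_0=\frac b2 .
\]
From the definition of $\Theta$ we get $\Theta=a_1a_2(a_1+a_2)t(1-t)/4\tau^2$, which is the expression in (II). The function $Q$ now has no finite poles, so it is an even polynomial $q(\tau)$. The formula for $E$ becomes (\ref{phi}), with $\tau\phi_0$ affine in $\tau^2$.

The point $x_1\in\overline Y$ over $\tau_1$ is a fixed point of $T$ on the diagonal of $F$. As $\nabla\tau$ is tangent to $F$, the normal line of the diagonal in $F$ is normal to $Kx_1$. It has weight $-\gamma$, so Lemma \ref{end} applies.

The point $x_0\in\overline Y$ over $\tau_0$ is also fixed by $T$, and it lies in the open orbit of $SL_2(\CC)$ in $F$. Hence it lies in the open $G$-orbit, and $\nu(x_0)$ is a sum of distinct roots. For $\tau_0<\tau<\tau_1$ this gives $\langle\nu(x_0),\mu(\tau)\rangle\le\langle\delta,\mu(\tau)\rangle$. Since $\nu(x_0)=\delta+(\phi(\tau_0)-r)\sigma$, we obtain $\phi(\tau_0)\le r$. This is (II) with $\tau_0>0$.

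It remains to consider, in both cases, a zero $c>\tau_1$ of $D$. Since $c\,\Theta(c)\ne0$, the function (\ref{lap}) has a pole at $c$. This value of $\tau$ is attained on $X\cap(F\times\overline F)$, at a point where $\det g$ is a non-zero multiple of $q(c)$. So $q(c)=0$ by (a).
\end{proof}

For $\beta\in\Phi$ not orthogonal to $\sigma$, let $c_\beta$ be the zero of $\langle\mu(\tau),\beta\rangle$. These are the zeros of $D$. We have $c_\beta\ge\tau_1$ for $\beta\in\Phi_-$, with equality exactly on $\Phi_0$, and $c_\beta\le\tau_0$ for the other roots. If $\Phi_-\ne\Phi_0$, let $c>\tau_1$ be the largest zero of $D$, and put
\[
\kappa=\frac{c-\tau_0}{\tau_1-\tau_0}\quad\text{in case (I)},\qquad
\kappa=\frac{\tau_1(c^2-\tau_0^2)}{c\,(\tau_1^2-\tau_0^2)}\quad\text{in case (II)}.
\]
Expanding (\ref{scal}) at infinity and at $c$, we obtain the following.

\begin{cor}\label{residue}
The scalar curvature is constant. If $\Phi_-\neq\Phi_0$, then exactly one root $\alpha\in\Phi_-$ has $c_\alpha=c$, and the positive integer $l=-\langle\sigma,\alpha^\vee\rangle$ satisfies
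\begin{equation}\label{ineq}
\tfrac12\langle\delta,\alpha^\vee\rangle\ \ge\ l\,\kappa\,|\Phi_-|.
\end{equation}
\end{cor}
\begin{proof}
By (\ref{phi}), $\phi=O(\tau)$ at infinity. So the affine function (\ref{scal}) is bounded there, and hence constant.

At a zero of $D$ of order $d$ in $(\tau_1,\infty)$, the function $\phi$ has a simple pole. The coefficient of the double pole of (\ref{scal}) is $d-1$ times its residue, so $d=1$. In particular $\alpha$ is unique. Write $D=(\tau-c)D_1$ and $q=(\tau-c)^jq_1$ with $q_1(c)\neq0$ and $j\ge1$. By (\ref{boundary}), the vanishing of the residue of (\ref{scal}) at $c$ reads
\begin{equation}\label{res}
\frac{\langle\delta,\alpha^\vee\rangle}{l}=\Big(\phi_0-r-\Theta\frac{q_1'}{q_1}\Big)(c)+j\Big(-\Theta'-\Theta\frac{D_1'}{D_1}\Big)(c).
\end{equation}
We show that each bracket is at least $\kappa|\Phi_-|$.

A zero of $q$ other than $0,\pm\tau_0,\pm\tau_1$ is a pole of $\phi$, and hence a zero of $D$. So all zeros of $q_1$ and $D_1$ are real and less than $c$. As $\Theta(c)<0$, each of them contributes positively to its bracket. A zero $c'\in[\tau_1,c)$ contributes $-\Theta(c)/(c-c')\ge\kappa$ in case (I). In case (II), the zeros $\pm c'$ together contribute $-2c\,\Theta(c)/(c^2-c'^2)\ge\kappa$. Differentiating $\Theta$ also gives $-\Theta'(c)\ge\kappa$ in both cases. Since $D_1$ has $|\Phi_-|-1$ zeros in $[\tau_1,c)$, counted with multiplicity, the second bracket is at least $\kappa|\Phi_-|$.

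The polynomial $q_1$ has at least $|\Phi_-|-|\Phi_0|-1$ zeros in $(\tau_1,c)$. For the first bracket it therefore suffices, by (\ref{boundary}), to prove
\begin{equation}\label{interp}
\phi_0(c)-r\ge\kappa\,(\phi(\tau_1)-r).
\end{equation}
In case (I) this follows from $\phi_0(c)=\kappa\phi(\tau_1)-(\kappa-1)\phi(\tau_0)$ and $\phi(\tau_0)\le r$. In case (II), interpolation in $\tau^2$ gives
\[
\phi_0(c)=\kappa\phi(\tau_1)-\kappa'\phi(\tau_0)\ge\kappa\phi(\tau_1)-\kappa'r,\qquad
\kappa'=\frac{\tau_0(c^2-\tau_1^2)}{c\,(\tau_1^2-\tau_0^2)}.
\]
Now (\ref{interp}) follows from $r\ge0$ and $\kappa-\kappa'=\dfrac{c^2+\tau_0\tau_1}{c(\tau_0+\tau_1)}\ge1$.
\end{proof}

\section{Proof of Theorems and consequences}\label{proof}
In this section we show that (\ref{ineq}) cannot hold, and deduce the theorems and two corollaries. The following lemma keeps the assumptions and notation of Section \ref{expansion}.

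\begin{lem}\label{roots}
$\Phi_-=\Phi_0$.
\end{lem}
\begin{proof}
Suppose not. Let $\alpha$ and $l$ be as in Corollary \ref{residue}, and put
\[
h=\tfrac12\langle\delta,\alpha^\vee\rangle,\qquad \epsilon=\frac{c-\tau_1}{\tau_1-\tau_0}.
\]
We shall prove $h<l\kappa|\Phi_-|$, contradicting (\ref{ineq}).

We have $\kappa=1+\epsilon$, except in case (II) with $\tau_0>0$, where $\sigma$ is a root. In that case $\kappa$ increases with $\epsilon$. With $\theta=\tau_0/\tau_1$, its values at $\epsilon=0,1,2$ are
\[
1,\qquad\frac{4}{(2-\theta)(1+\theta)},\qquad\frac{3(3-\theta)}{(3-2\theta)(1+\theta)}.
\]
Hence, in all cases,
\begin{equation}\label{kappa}
\kappa>1;\qquad \kappa\ge\tfrac{16}{9}\ \text{ if }\epsilon\ge1;\qquad\kappa>2\ \text{ if }\epsilon\ge2 .
\end{equation}
Since $\mu(\tau_0)$ is dominant, we also have
\begin{equation}\label{growth}
\langle\mu(\tau_1),\alpha^\vee\rangle=l\epsilon(\tau_1-\tau_0),\qquad
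\langle\mu(\tau_1),\beta^\vee\rangle\ge\langle\sigma,\beta^\vee\rangle(\tau_1-\tau_0)\quad(\beta\in\Phi).
\end{equation}

The reflection in a root outside $\pm\Phi$ fixes the segment and permutes $\Phi$. By the uniqueness of $\alpha$, it fixes $\alpha$. So these roots are orthogonal to $\alpha$, and the reflection $s_\alpha$ preserves $\pm\Phi$. In the sum $2h=\sum_{\beta\in\Phi}\langle\beta,\alpha^\vee\rangle$, the terms with $s_\alpha\beta\in\Phi$ cancel. Apart from $\alpha$, the remaining roots form disjoint pairs $\{\beta,\beta'\}\subset\Phi$ with $\beta+\beta'=k\alpha$, where $k=\langle\beta,\alpha^\vee\rangle\in\{1,2,3\}$. Thus
\[
h=1+\sum_{\text{pairs}}k .
\]
Each pair contains an element of $\Phi_-$, and $\alpha\in\Phi_-$. If $k\le l$ for all pairs, then $h\le l|\Phi_-|$ and we are done. Otherwise $\alpha$ is a short root in a component of type $B$, $C$, $F_4$ or $G_2$.

In types $B$, $C$ and $F_4$ we must have $l=1$. A pair with $k=2$ has the form $\{\alpha+\alpha',\alpha-\alpha'\}$, where $\alpha'$ is a short root orthogonal to $\alpha$. Its coroots are $(\alpha^\vee\pm\alpha'^\vee)/2$, so $\langle\sigma,\alpha'^\vee\rangle$ is odd, and we may assume $\alpha'\in\Phi$. Distinct pairs give distinct roots $\alpha'$, and these belong to no pair. Let $d$ be the number of pairs with $k=2$ and $\alpha'\notin\Phi_-$. Then
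\[
h\le|\Phi_-|+d,\qquad |\Phi_-|\ge1+d .
\]
If $d=0$ we are done. If $d>0$, then for such a pair $\langle\sigma,\alpha'^\vee\rangle\ge1$ and $\alpha-\alpha'\in\Phi$, so (\ref{growth}) gives $\epsilon\ge1$. If $\sigma$ is not a root, then $\kappa\ge2$, which suffices since $h<2|\Phi_-|$. If $\sigma$ is a root, type $B$ does not occur, because there every root pairs evenly with a short coroot. There is at most one pair with $k=2$ in type $C$, and there are at most three in $F_4$. Hence $h\le\frac74|\Phi_-|<\frac{16}{9}|\Phi_-|$, which suffices by (\ref{kappa}).

In type $G_2$ there is a pair with $k=3$, so $\alpha$ is not simple, and $l\le2$. Let $x$ and $y$ be the coroots of the short and the long simple root. The positive coroots are
\[
x,\quad y,\quad x+y,\quad x+2y,\quad x+3y,\quad 2x+3y .
\]
Call a coroot decreasing if $\sigma$ is negative on it. There are two possibilities.

If $\alpha^\vee=x+3y$, then $h=4$. When $\langle\sigma,y\rangle\ge0$, the five positive coroots other than $y$ are decreasing, which suffices. When $\langle\sigma,y\rangle<0$ we have $|\Phi_-|\ge2$, which suffices if $l=2$. If $l=1$, then $\langle\sigma,x\rangle\ge2$. So $\epsilon\ge2$ by (\ref{growth}), and $\kappa|\Phi_-|>4$.

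If $\alpha^\vee=2x+3y$, then $h=5$. When $\langle\sigma,y\rangle=0$, five positive coroots are again decreasing. Otherwise, as $l\le2$, the integers $\langle\sigma,x\rangle$ and $\langle\sigma,y\rangle$ have opposite signs. Then $l\epsilon\ge2$ by (\ref{growth}), so $\epsilon\ge1$. Besides $\alpha^\vee$, either $x$ and $x+y$ or $y$ and $x+3y$ are decreasing. Hence $\kappa|\Phi_-|\ge\frac{16}{3}>5$.
\end{proof}

{\bf Proof of Theorem \ref{main}:}

Suppose that the isometry group is not transitive. Then Section \ref{expansion} applies, and $s$ is constant by Corollary \ref{residue}. By the theorem of Matsushima and Lichnerowicz (cf. \cite{Li58}), every holomorphic vector field on $M$ is a complex linear combination of Killing fields. So all such fields are tangent to the complex orbit $Z$ of Lemma \ref{end}. We shall find one that is not.

Since $K_{x_1}$ is transitive on $\PP(\mathcal N)$, the module $\mathcal N^*$ is irreducible, and its highest weight is $w\sigma$ for some $w$ in the Weyl group of $K_{x_1}$. This Weyl group preserves $\Phi\setminus\Phi_0$, on which $\sigma$ is non-negative by Lemma \ref{roots}. Hence $w\sigma$ is dominant for $K$. By the Borel--Weil theorem, the normal bundle of $Z$ has a non-zero holomorphic section.

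Let $Z'$ be the union of the complex $K$-orbits, of which there are one or two. Let $\pi:\widetilde M\to M$ be the blow-up along $Z'$, and put $S=\pi^{-1}(Z')$. By Proposition \ref{normalform}, the $G$-orbits in $\widetilde M$ are $\widetilde M\setminus S$ and the components of the smooth divisor $S$. The principal $K$-orbits are coisotropic, so $M$ is a spherical $G$-variety \cite{HW90}. As all its non-open orbits are divisors, $\widetilde M$ is toroidal. For a smooth complete toroidal spherical variety with boundary $S$, Knop's vanishing theorem (\cite[Theorem 4.1]{Kn94}, see also \cite{BB96}) gives
\[
H^1\big(\widetilde M,T_{\widetilde M}(-\log S)\big)=0 .
\]
The sheaf $\mathcal T$ of vector fields on $M$ tangent to $Z'$ is $\pi_*T_{\widetilde M}(-\log S)$. So $H^1(M,\mathcal T)=0$ by the Leray spectral sequence. Since $T_M/\mathcal T$ is the normal bundle of $Z'$, every section of that bundle comes from a global holomorphic vector field. We obtain a field which is not tangent to $Z$, a contradiction.

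Thus $M$ is homogeneous, and it is a flag manifold by \cite{Ta78}. \hfill $\Box$

\medskip
{\bf Proof of Theorem \ref{noinv}:}

By Calabi \cite{Ca85}, the identity component of the isometry group of an extremal metric is a maximal compact connected subgroup of the automorphism group. All such subgroups are conjugate. So a conjugate of the identity component of the given group acts isometrically, and Theorem \ref{main} applies. \hfill $\Box$

\medskip
Combining Theorem \ref{main} with the Gauss equation, we get an extrinsic statement.

\begin{cor}
Let $M$ be a compact complex submanifold of $\PP(V)$ whose full isometry group has cohomogeneity one. Then the length of its second fundamental form is not constant. \hfill $\Box$
\end{cor}

Finally, let $L$ be a positive Hermitian line bundle with curvature form $\omega$. The Bergman function of $L^k$ is the sum of the pointwise squared norms of an $L^2$-orthonormal basis of its holomorphic sections. The quantization is called \emph{regular} if all these functions are constant (cf. \cite{CGR90}). If the Bergman function of $L^k$ is constant for one large $k$, then $k\omega$ is projectively induced. If it is constant for infinitely many $k$, then $s$ is constant, because the second coefficient of its asymptotic expansion is a multiple of $s$ \cite{Lu00}. Theorem \ref{noinv} therefore gives:

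\begin{cor}
Let $M$ be as in Theorem \ref{noinv}. If the Bergman function of $L^k$ is constant for infinitely many $k$, and in particular if the quantization is regular, then $(M,\omega)$ is a flag manifold with a homogeneous metric. \hfill $\Box$
\end{cor}

\end{document}
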